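# A short proof of the almost sure consistency of conditional distribution forests

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elie-Dit-Cosaque and Maume-Deschamps showed that two random forest estimators of a conditional distribution function, bootstrap included, converge uniformly almost surely. We derive their theorem from a binomial tail bound and the strong law of large numbers, with no auxiliary sample and no Vapnik–Chervonenkis theory. The hypotheses become weaker: the number of trees is arbitrary, and the leaf size need only outgrow $\ln n$. We also treat the explicit version of the theorem for CART splits, by a compactness argument that uses no theoretical trees, and we give an example showing the limits of that version.

## 1. Introduction

Breiman's random forests [6] can estimate a whole conditional distribution, and hence conditional quantiles, by averaging the empirical distributions found in their leaves [13]. The difficulty in analysing them is that the same observations choose a leaf and are then averaged in it.

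The main result of Elie-Dit-Cosaque and Maume-Deschamps [10, Theorems 4.2 and 4.3] is that these estimators are almost surely consistent when the leaves are well populated and the conditional distribution varies little on them. Their proof builds a third estimator from an independent second sample. It shows that this estimator converges, by a separate argument for each of two hypotheses on the leaf size. It then compares it with the real estimator through Vapnik–Chervonenkis inequalities. The same route is followed in [1].

We replace this by two observations.

1. The *square roots* of the true, empirical and bootstrap masses of a rectangle differ by $O(\sqrt{\ln n/n})$, uniformly over rectangles. On this scale, both the bootstrap and the division by the mass of the leaf are handled by the triangle inequality. The consistency of one tree follows.
2. If one tree is almost surely consistent, then so is the forest, whatever the number of trees.

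This proves the main theorem in full, for both estimators at once and under weaker hypotheses (Theorem 4.2). The entire proof is in Section 6.

The authors of [10] also state an explicit version for CART splits, which they obtain by comparing empirical and theoretical trees. We prove it directly (Theorem 4.1), reading its monotonicity hypothesis strictly and fixing some conventions that [10] leaves implicit. With weak monotonicity, or none, that version is false in general (Proposition A.1). We give two conditions under which it does hold without monotonicity.

The ingredients have a long history. Uniform bounds over the possible cells of a tree go back to Gordon and Olshen [11] and to [7, Chapter 12]; see [9] for quantile trees. Wager and Walther [16] approximate all leaves by a finite family of rectangles, as we do, but exclude averages over bootstrap samples. Among recent works on the conditional mean, [3] treats local averages over Vapnik–Chervonenkis classes, [2] treats shape-regular leaves holding of order $\ln n$ bootstrap points, and [4] gives elementary proofs for honest trees. The square-root binomial inequality is due to Okamoto [14]. The passage from trees to forests uses a device of Maker [12] and Breiman [5] from ergodic theory. The idea of examining the limit cell of a branch comes from Scornet, Biau and Vert [15], and is also used in [10].

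Sections 2 and 3 define the forests and the estimators, and Section 4 states the results. Section 5 deals with CART splits. Section 6, which does not depend on Section 5, proves the main theorem. Section 7 concludes, and the appendix contains the counterexample.

## 2. Breiman's forests

A *rectangle* is a product of intervals of any kind. Let $(\mathbf X^i,Y^i)_{i\ge1}$ be independent copies of a pair $(\mathbf X,Y)$ with law $P$ on $\mathcal X\times\mathbb R$, where $\mathcal X\subset\mathbb R^d$ is a rectangle.

At sample size $n$, a tree draws $n$ times with replacement from the first $n$ observations. It then partitions $\mathcal X$ into rectangles, its *leaves*. The random choices of the $\ell$-th tree, for all $n$, are gathered in a variable $\Theta_\ell$. The $\Theta_\ell$ are i.i.d. and independent of the data. We write:

- $A_{n,\ell}(\mathbf x)$ for the leaf containing $\mathbf x$;
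- $P^b_{n,\ell}$ for the empirical measure of the bootstrap sample;
- $P_n^o$ for the empirical measure of the original sample.

The index $\ell$ is dropped for a generic tree. For a measure $Q$ on $\mathbb R^{d+1}$ and $A\subset\mathbb R^d$, we abbreviate $Q(A\times\mathbb R)$ to $Q(A)$ and $Q(\,\cdot\mid A\times\mathbb R)$ to $Q(\,\cdot\mid A)$. Thus $N_n(A)=nP_n^b(A)$ counts the bootstrap points in $A$. The main theorem uses nothing else about the trees.

The explicit version concerns the *CART rule with minimal leaf size $s_n$*. Each node $A$ receives a random nonempty set of candidate variables, which contains any given variable with positive probability. A cut of $A$ into $A^-=A\cap\{x_j\le z\}$ and $A^+=A\setminus A^-$ is *admissible* if both parts hold at least $s_n$ bootstrap points. It reduces the empirical variance of the response by
$$
L_A^n=\hat p\,(1-\hat p)\,\big(\overline Y_{A^-}-\overline Y_{A^+}\big)^2,\qquad \hat p=P_n^b(A^-\mid A), \tag{2.1}
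$$
where the bars denote bootstrap means. The tree makes a cut maximizing (2.1) among the admissible cuts along candidate variables, with ties broken arbitrarily. If there is no such cut, $A$ is a leaf.

An almost sure statement about this rule requires the trees for different $n$ to be defined together. Given the query point $\mathbf x$, we let the node of depth $h$ containing $\mathbf x$ use the candidate set $\mathcal M_h$, where $\mathcal M_0,\mathcal M_1,\dots$ are i.i.d. and do not depend on $n$. This convention leaves the law of the forest at each $n$ unchanged. Remark 6.1 discusses other choices.

## 3. Conditional distribution forests

Fix a regular version $F(y\mid\mathbf x)$ of $\mathbb P(Y\le y\mid \mathbf X=\mathbf x)$. The estimators of [10], based respectively on the bootstrap samples and on the original sample, are
$$
F^b_{k,n}(y\mid\mathbf x)=\frac1k\sum_{\ell=1}^k P^b_{n,\ell}\big(Y\le y\mid A_{n,\ell}(\mathbf x)\big),
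\qquad
F^o_{k,n}(y\mid\mathbf x)=\frac1k\sum_{\ell=1}^k P^o_{n}\big(Y\le y\mid A_{n,\ell}(\mathbf x)\big).
$$
The second was introduced by Meinshausen [13]. An empty leaf contributes an arbitrary fixed distribution function.

## 4. Consistency results

We state the explicit version first, then the main theorem.

**Assumption 4.1.**

- $Y=m(\mathbf X)+\varepsilon$, with $m$ continuous on $\mathcal X=\prod_j[u_j,v_j]$.
- The $X_j$ are independent and atomless, and $X_j$ has support $[u_j,v_j]$.
- $\varepsilon$ is centred, atomless and independent of $\mathbf X$. For some $C>0$ and $\theta\in(0,1)$, $\mathbb P(|\varepsilon|>D)\le C\theta^D$ for all $D>0$.

Let $A=\prod_j[a_j,b_j]\subset\mathcal X$, with $a_j\le b_j$. Let $\mathbf X_A$ have independent coordinates, the $j$-th distributed as $X_j$ given $X_j\in[a_j,b_j]$, or equal to $a_j$ if $a_j=b_j$. The *$j$-th marginal of $m$ on $A$* is the function $z\mapsto\mathbb E\,m(z,\mathbf X_A^{-j})$ on $[a_j,b_j]$, where $z$ replaces the $j$-th coordinate.

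**Definition 4.1** (after [10]). The function $m$ is in the *$\spadesuit$-class* if it is constant on every such rectangle on which all its marginals are constant.

Additive functions are in this class, and so are functions that are strictly monotone in each variable.

**Theorem 4.1.** *Suppose that Assumption 4.1 holds with $m$ in the $\spadesuit$-class. Let the trees follow the CART rule, with $s_n/(\ln n)^3\to\infty$ and $s_n/n\to0$. Fix $\mathbf x\in\mathcal X$ and assume one of the following:*

*(i) all $d$ variables are candidates at every node;*

*(ii) $m$ is strictly monotone in each variable;*

*(iii) the depth of the leaf $A_n(\mathbf x)$ tends to infinity almost surely.*

*Then, for $\bullet\in\{b,o\}$,*
$$
\sup_{k\ge1}\ \sup_{y\in\mathbb R}\ \big|F^\bullet_{k,n}(y\mid\mathbf x)-F(y\mid\mathbf x)\big|\xrightarrow[n\to\infty]{a.s.}0. \tag{4.1}
$$

**Remark 4.1.** In [10, Theorem 4.1], $s_n=C\sqrt n(\ln n)^\beta$, and both $F_\varepsilon$ and $\mathbf x\mapsto F(y\mid\mathbf x)=F_\varepsilon(y-m(\mathbf x))$ are assumed continuous and increasing. If "increasing" is meant strictly, $m$ is continuous and strictly decreasing in each variable, which is case (ii). If monotonicity in $\mathbf x$ is weakened, or dropped as the examples of [10] suggest, the statement fails by Proposition A.1. Cases (i) and (iii) are then substitutes valid for the whole $\spadesuit$-class.

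Besides the convention of Section 2, we have made two points explicit. Full support is needed for a conclusion at every $\mathbf x$. Also, our marginals are normalized, as the argument of [10] requires. Unnormalized marginals vanish on degenerate rectangles, which for $d\ge2$ would leave only constants in the class.

In the main theorem, the law $P$ and the splitting rule are arbitrary. Fix $\mathbf x\in\mathcal X$.

**Assumption 4.2.** For each $y$, $\ \sup_{\mathbf z\in A_n(\mathbf x)}|F(y\mid\mathbf z)-F(y\mid\mathbf x)|\to0$ almost surely.

**Assumption 4.3.** $N_n(A_n(\mathbf x))/\ln n\to\infty$ almost surely.

**Assumption 4.4.** The function $y\mapsto F(y\mid\mathbf x)$ is continuous.

**Theorem 4.2** (main theorem). *Under Assumptions 4.2–4.4, the convergence (4.1) holds for both estimators.*

**Remark 4.2.** This contains Theorems 4.2 and 4.3 of [10]. These assume our Assumptions 4.2 and 4.4, that $F(\cdot\mid\mathbf x)$ is increasing, and that $k=O(n^\alpha)$ with $\alpha>0$. They also impose one of two conditions on $N=N_n(A_n(\mathbf x))$, with $\beta,\gamma>1$:

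- $N=\Omega(\sqrt n(\ln n)^\beta)$ almost surely;
- $\mathbb EN=\Omega(\sqrt n(\ln n)^\beta)$ and $\operatorname{Var}N/(\mathbb EN)^2=O(n^{-1-\alpha}(\ln n)^{-\gamma})$.

The first implies Assumption 4.3. The second implies the first by the Borel–Cantelli lemma, because $\mathbb P(N<\mathbb EN/2)\le4\operatorname{Var}N/(\mathbb EN)^2$ is summable.

Both theorems rest on one estimate, proved in Section 6. Put $C_d=3\sqrt{2d+4}$ and $\delta_n=C_d\sqrt{\ln n/n}$.

**Lemma 4.3.** *For any law $P$, the following holds almost surely for all large $n$. For $Q\in\{P_n^b,P_n^o\}$ and every rectangle $B\subset\mathbb R^{d+1}$,*
$$
\big|\sqrt{Q(B)}-\sqrt{P(B)}\big|\le\delta_n. \tag{4.2}
$$
*Moreover, for every rectangle $A\subset\mathbb R^d$ with $N_n(A)\ge16C_d^2\ln n$,*
$$
|Q(B\mid A)-P(B\mid A)|\le 8C_d\sqrt{\frac{\ln n}{N_n(A)}}. \tag{4.3}
$$

## 5. On the variation in the leaves

This section deduces Theorem 4.1 from Theorem 4.2 and Lemma 4.3. Replacing each $X_j$ by its image under its distribution function changes neither the hypotheses nor the CART rule. We may therefore take $\mathbf X$ uniform on $[0,1]^d$.

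### 5.1. One cut

The closed rectangles $A=\prod_j[a_j,b_j]\subset[0,1]^d$, degenerate ones included, form a compact set when parametrized by their endpoints. Let $A^-$ and $A^+$ be the parts of $A$ cut at $x_j=a_j+t(b_j-a_j)$, where $0\le t\le1$. Define
$$
\mu(A)=\mathbb E\,m(\mathbf X_A),\qquad \omega(A)=\max_Am-\min_Am,
$$
$$
L_A(j,t)=t(1-t)\big(\mu(A^-)-\mu(A^+)\big)^2,\qquad G_j(A)=\max_tL_A(j,t).
$$
For a node, these quantities refer to its closure. They are all continuous, because $\mathbf X_A$ has the law of $(a_j+(b_j-a_j)X_j)_j$ and $m$ is uniformly continuous.

If $G_j(A)=0$, the $j$-th marginal of $m$ on $A$ has the same mean on all intervals $[a_j,z]$, so it is constant. The $\spadesuit$ property therefore gives
$$
\omega(A)>0\ \Longrightarrow\ G_j(A)>0\ \text{ for some } j. \tag{5.1}
$$
In case (ii), we even have $G_j(A)>0$ whenever $a_j<b_j$.

**Lemma 5.1.** *For each $c>0$ there is $\rho>0$ such that the following holds for all large $n$, on an event of probability one not depending on $c$. If a node $A$ has $N_n(A)\ge s_n/\rho$ and a candidate $j$ with $G_j(A)\ge c$, then $A$ is cut, and both pieces of the side that is cut have length at least $\rho$.*

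*Proof.* Consider the rectangles $A$ with $N_n(A)\ge s_n$. By (4.3), the proportion $\hat p$ in (2.1) is $t+o(1)$, uniformly over these rectangles and their cuts.

Let $T_n$ be a large multiple of $\ln n$. By the tail assumption and the Borel–Cantelli lemma, $\max_{i\le n}|Y^i|\le T_n$ eventually. Integrating (4.3) for $B=\{Y\le y\}$ over $|y|\le T_n$ gives
$$
|\overline Y_A-\mu(A)|\le16C_dT_n\sqrt{\ln n/s_n}+\mathbb E\big(|\varepsilon|+\|m\|_\infty-T_n\big)_+\longrightarrow0 .
$$
Hence $L_A^n=L_A+o(1)$, uniformly over all admissible cuts of all rectangles.

The triples $(A,i,t)$ with $L_A(i,t)\ge c/2$ form a compact set on which $\min(t,1-t)(b_i-a_i)$ does not vanish. Choose $\rho\in(0,1)$ so that this quantity is at least $2\rho$ there.

Now let $A$ and $j$ be as in the statement. A maximizer $t$ of $L_A(j,\cdot)$ lies in $[2\rho,1-2\rho]$. For large $n$ the corresponding cut has $\hat p\in[\rho,1-\rho]$, so it is admissible. Thus $A$ is cut, and the chosen cut has $L_A^n\ge c-o(1)$. It therefore has $L_A\ge c/2$, and the choice of $\rho$ concludes the proof. ∎

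### 5.2. One branch

**Proposition 5.2.** *Under the hypotheses of Theorem 4.1, $\omega(A_n(\mathbf x))\to0$ almost surely.*

*Proof.* Let $H_n$ be the depth of $A_n(\mathbf x)$. Fix an outcome for which Lemmas 4.3 and 5.1 hold, every variable lies in infinitely many $\mathcal M_h$, and, in case (iii), $H_n\to\infty$. Suppose that $\omega(A_n(\mathbf x))\ge\eta>0$ along a subsequence.

Let $A_h^n$ be the node of depth $\min(h,H_n)$ containing $\mathbf x$. By diagonal extraction, we may assume that for every $h$ it converges along the subsequence to a closed rectangle $R_h$. The $R_h$ decrease to a rectangle $R_\infty$, and $\omega(R_h)\ge\eta$ for all $h\le\infty$.

We first check that $H_n\to\infty$ along the subsequence in cases (i) and (ii) too. Suppose that $H_n\ge h$ eventually and that $R_h$ has positive volume, as is true for $h=0$. In both cases some $j\in\mathcal M_h$ has $G_j(R_h)>0$. By (4.2), $N_n(A_h^n)/n$ tends to the volume of $R_h$, whereas $s_n/n\to0$. So Lemma 5.1 applies to $A_h^n$ for large $n$, with $c=G_j(R_h)/2$. Hence $H_n\ge h+1$ eventually and $R_{h+1}$ has positive volume, which completes the induction.

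Now (5.1) provides $j$ and $c>0$ with $G_j(R_\infty)>c$. Let $\rho$ be given by Lemma 5.1 for this $c$. Infinitely many $h$ satisfy both $G_j(R_h)>c$ and $j\in\mathcal M_h$. For each of them the lemma applies to $A_h^n$ when $n$ is large, because every later cut on the branch removes at least $s_n$ points:
$$
N_n(A_h^n)\ge(H_n-h)\,s_n\ge s_n/\rho .
$$
The sum of the side lengths therefore drops by at least $\rho$ from $R_h$ to $R_{h+1}$, for infinitely many $h$. This is impossible, since it starts at $d$. ∎

*Proof of Theorem 4.1.* We have $F(y\mid\mathbf z)=F_\varepsilon(y-m(\mathbf z))$ with $F_\varepsilon$ continuous. So Assumption 4.4 holds, and Proposition 5.2 gives Assumption 4.2. Assumption 4.3 holds because leaves contain at least $s_n$ points. Theorem 4.2 applies. ∎

## 6. Proof of Theorem 4.2

We start from Okamoto's inequality [14]: if $S$ is binomial with parameters $(n,p)$ and $t>0$, then
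$$
\mathbb P\big(|\sqrt{S/n}-\sqrt p\,|\ge t\big)\le2e^{-nt^2}. \tag{6.1}
$$
To see this, take $p,q>0$ and $u=\sqrt{q/p}$. Markov's inequality and the bound $v\le e^{v-1}$ give
$$
\mathbb P(u^S\ge u^{nq})\le u^{-nq}(1-p+pu)^n\le e^{nq(1/u-1)+np(u-1)}=e^{-n(\sqrt q-\sqrt p)^2}.
$$
The event on the left is $\{S\ge nq\}$ if $q>p$, and $\{S\le nq\}$ if $q<p$. Choose $\sqrt q=\sqrt p\pm t$. The case $p=0$ is trivial. If $t\ge\sqrt p$, the lower tail is either empty or equal to $\{S=0\}$ with $t^2=p$, and $\mathbb P(S=0)\le e^{-np}$.

*Proof of Lemma 4.3.* Cut each of the $d+1$ axes at the quantiles of order $1/n,\dots,(n-1)/n$ of the corresponding marginal of $P$. This gives fewer than $2n$ pieces: the cut points, and open intervals of marginal mass at most $1/n$. A *grid rectangle* is a rectangle whose sides are unions of pieces. There are at most $(2n)^{2d+2}$ of them. Every rectangle $B$ lies between two grid rectangles $B'\subset B\subset B''$, the first possibly empty, with $P(B''\setminus B')\le(2d+2)/n$.

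Let $t=\delta_n/3$. For each grid rectangle $B$, apply (6.1) to $nP_n^o(B)$ and, conditionally on the data, to $nP_n^b(B)$. Outside an event of probability at most $4(2n)^{2d+2}n^{-2d-4}$, all grid rectangles satisfy
$$
\big|\sqrt{P_n^o(B)}-\sqrt{P(B)}\big|\le t,\qquad\big|\sqrt{P_n^b(B)}-\sqrt{P_n^o(B)}\big|\le t .
$$
By the Borel–Cantelli lemma, this holds almost surely for all large $n$. For an arbitrary rectangle, comparison with $B'$ and $B''$ then bounds the left side of (4.2) by $2t+\sqrt{(2d+2)/n}\le\delta_n$.

For (4.3), the condition on $A$ reads $\sqrt{P_n^b(A)}\ge4\delta_n$. By (4.2), $P(A)>0$ and $\sqrt{Q(A)}\ge\frac12\sqrt{P_n^b(A)}$. Let $a\le b$ be the square roots of the $Q$-masses of $B\cap(A\times\mathbb R)$ and $A\times\mathbb R$. Let $a'\le b'$ be the same quantities for $P$. Then
$$
\Big|\frac{a^2}{b^2}-\frac{a'^2}{b'^2}\Big|
\le2\,\Big|\frac ab-\frac{a'}{b'}\Big|
=\frac2b\,\Big|a-a'+\frac{a'}{b'}(b'-b)\Big|
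\le\frac{4\delta_n}{b}\le\frac{8\delta_n}{\sqrt{P_n^b(A)}},
$$
which is (4.3). ∎

*Proof of Theorem 4.2.* **One tree.** Let $Q_n$ be $P_n^b$ or $P_n^o$, and write $A_n=A_n(\mathbf x)$. Since (4.3) holds for all rectangles simultaneously, Assumption 4.3 lets us apply it to $A_n$ for large $n$, however this leaf was chosen. Moreover, $P(Y\le y\mid A_n)$ is an average of $F(y\mid\mathbf z)$ over $\mathbf z\in A_n$. Hence
$$
|Q_n(Y\le y\mid A_n)-F(y\mid\mathbf x)|\le8C_d\sqrt{\frac{\ln n}{N_n(A_n)}}+\sup_{\mathbf z\in A_n}|F(y\mid\mathbf z)-F(y\mid\mathbf x)| .
$$
Almost surely, the right side tends to $0$ for all rational $y$. Distribution functions that converge on a dense set to a continuous distribution function converge uniformly (Pólya's theorem). So the error $e_{n,\ell}\in[0,1]$ of the $\ell$-th tree, measured uniformly in $y$, tends to $0$ almost surely for each $\ell$.

**The forest.** The error of the forest is at most $\frac1k\sum_{\ell\le k}e_{n,\ell}$. Condition on the whole data sequence and fix $\eta>0$. The variables $E_\ell=\sup_{n\ge n_0}e_{n,\ell}$ are then i.i.d. By dominated convergence, we can choose $n_0$ so that their mean is less than $\eta$. By the strong law of large numbers, there is an almost surely finite $K$ such that $\frac1k\sum_{\ell\le k}E_\ell\le\eta$ for all $k>K$. For $n\ge n_0$,
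$$
\sup_{k\ge1}\frac1k\sum_{\ell\le k}e_{n,\ell}\le\eta+\max_{\ell\le K}e_{n,\ell}.
$$
Let $n\to\infty$, and then let $\eta\to0$ along a sequence. ∎

**Remark 6.1.** Suppose that the forests for different $n$ are defined together in some other way, with the same law at each $n$. Convergence along a sequence $k=k_n$ persists in two situations.

- If $k_n/\ln n\to\infty$, both theorems carry over. Indeed, $\mathbb E(e_{n,1}\mid\text{data})$ is unchanged and tends to $0$ almost surely. By Hoeffding's inequality, the average of the $e_{n,\ell}$ exceeds it by $\eta$ with probability at most $e^{-2k_n\eta^2}$, which is summable.
- If $k_n=O(n^\alpha)$ and Assumptions 4.2 and 4.3 hold uniformly in $\ell\le k_n$, the one-tree argument applies to all trees at once. It suffices to take $C_d=3\sqrt{2d+4+\alpha}$ and to include the trees in the union bound of Lemma 4.3.

## 7. Conclusion

The consistency of both conditional distribution forests reduces to one binomial inequality, applied twice on a finite grid, and to the law of large numbers. When $F(\cdot\mid\mathbf x)$ is strictly increasing, the conditional quantiles converge as well, by inversion. For CART splits and functions of the $\spadesuit$-class, the only obstruction is that the branch of the query point may stop at bounded depth for infinitely many $n$. The appendix shows that this can happen.

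## Appendix A. A counterexample

No proof above uses this appendix. It shows that conditions (i)–(iii) cannot simply be removed from Theorem 4.1. The mechanism is the known preference of CART for end cuts along uninformative variables [7, 8].

Let $\mathbf X$ be uniform on $[0,1]^2$, let $m(\mathbf x)=\frac12-x_1$, and let $\varepsilon$ be standard Gaussian, with distribution function $\Phi$. Assumption 4.1 holds, $m$ is additive, and $F(y\mid\cdot)$ is continuous and nondecreasing. Take $k=1$ and $s_n=C\sqrt n(\ln n)^\beta$, with one uniformly chosen candidate per node. Draw the bootstrap indices independently for different $n$.

**Proposition A.1.** *At $\mathbf x=(0,0)$, with probability at least $1/2$, neither estimator converges to $F(\cdot\mid\mathbf x)$.*

*Proof.* Condition on $\mathcal M_0=\{2\}$, which has probability $1/2$. We show that almost surely, for infinitely many $n$, the left child of the root has fewer than $2s_n$ points. This child is then the leaf containing $\mathbf x$, and it has the form $[0,1]\times[0,t]$. Since $Y$ is independent of $X_2$, (4.3) shows that along these $n$ both estimators tend to the distribution function of $Y$. This law has mean $0$, whereas $F(\cdot\mid\mathbf x)$ has mean $1/2$.

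*The criterion at the root.* Let $N(t)$ count the bootstrap points with $X_2\le t$, and let $S(I)$ be the sum of the bootstrap responses with $X_2\in I$. Put
$$
t_n=\frac{3s_n}{2n},\qquad r=N(t_n),\qquad W=S([0,t_n]).
$$
By (4.2), $r/s_n\to3/2$. For an admissible cut at $t\ge t_n$, with $\hat p=N(t)/n$, formula (2.1) reads $nL^n_{\mathcal X}=D(t)^2$, where
$$
D(t)=\sqrt{1-\hat p}\ \frac{W+S((t_n,t])}{\sqrt{N(t)}}-\sqrt{\hat p}\ \frac{S((t,1])}{\sqrt{n-N(t)}} .
$$
So $D(t)$ is within $Z$ of $\sqrt{1-\hat p}\,W/\sqrt{N(t)}$, where
$$
Z=\sup_{t\ge t_n\text{ admissible}}\left(\frac{|S((t_n,t])|}{\sqrt{N(t)}}+\frac{|S((t,1])|}{\sqrt{n-N(t)}}\right).
$$

Given the $X_2^i$ and the bootstrap multiplicities, $S(I)$ is a sum of independent centred terms. The multiplicities have bounded fourth moments, so $\mathbb E\,S(I)^4=O(n|I|+n^2|I|^2)$. Apply Doob's $L^4$ inequality on each of $O(\ln n)$ dyadic ranges of $t$, and of $1-t$. This gives
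$$
\mathbb E\sup_{t\ge t_n}\frac{S((t_n,t])^4}{(nt)^2}+\mathbb E\sup_{t\le1-1/n}\frac{S((t,1])^4}{n^2(1-t)^2}=O(\ln n).
$$
By (4.2), $N(t)\sim nt$ and $n-N(t)\sim n(1-t)$, uniformly over admissible $t$. Hence $Z=O_{\mathbb P}((\ln n)^{1/4})$.

*An event that forces an end cut.* Let $\mathcal G_n$ be generated by the data, by the set of draws that land in the strip $\{X_2\le t_n\}$, and by the outcomes of the other draws. Both $r$ and $Z$ are $\mathcal G_n$-measurable. Given $\mathcal G_n$, the variable $W$ is a sum of $r$ independent draws from the empirical law $\nu_n$ of the original responses in the strip.

For a constant $K$, let $\Gamma_n\in\mathcal G_n$ be the event that:

- $1.4\,s_n\le r\le1.6\,s_n$ and $Z\le(\ln n)^{1/3}$;
- $\nu_n$ has variance at least $1$ and third absolute central moment at most $K$.

Since $\operatorname{Var}Y=13/12$, we have $\mathbb P(\Gamma_n)\to1$ if $K$ is large enough. On $\Gamma_n$, apply the Berry–Esseen inequality to deviations of $W$ in the direction of its conditional mean. For large $n$,
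$$
\mathbb P\Big(|W|\ge\tfrac12\sqrt{r\ln n}\ \Big|\ \mathcal G_n\Big)\ge1-\Phi\big(\tfrac12\sqrt{\ln n}\big)-O(r^{-1/2})\ge n^{-1/5},
$$
because the Gaussian tail is $n^{-1/8+o(1)}$ and $r^{-1/2}=n^{-1/4+o(1)}$.

Let $\Lambda_n=\Gamma_n\cap\{|W|\ge\frac12\sqrt{r\ln n}\}$. On $\Lambda_n$ we have $Z=o(|W|/\sqrt r)$. The cut at $t_n$ is admissible, and $|D(t_n)|\ge(1-o(1))|W|/\sqrt r$. By contrast, every admissible cut with $N(t)\ge2s_n$ has
$$
|D(t)|\le\frac{|W|}{\sqrt{2s_n}}+Z\le\big(\sqrt{0.8}+o(1)\big)\frac{|W|}{\sqrt r}.
$$
So on $\Lambda_n$, for large $n$, the left child of the root has fewer than $2s_n$ points.

*This event recurs.* Put $q_n=\mathbb P(\Gamma_n\mid\text{data})$. Given the data, the $\Lambda_n$ are independent, with probabilities at least $n^{-1/5}q_n$ for large $n$. Since $\mathbb Eq_n\to1$, the averages $\frac1p\sum_{p<n\le2p}q_n$ tend to $1$ in probability. Hence $\sum_n n^{-1/5}q_n=\infty$ almost surely. By the second Borel–Cantelli lemma, infinitely many $\Lambda_n$ occur. ∎
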